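\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\trel}{T_{\mathrm{rel}}}
\newcommand{\qg}{q_{\mathrm g}}
\newcommand{\qct}{\tilde q_{\mathrm c}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
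\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{Universality for slowly cooled KCM:\\equilibration and the glass transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kinetically constrained models (KCM) on $\bbZ^d$ are meant to describe how a cooled liquid turns into a glass, but their universality theory concerns only the stationary process. For a general model in dimension at least two, convergence to equilibrium after a change of temperature was known only when the final density of empty sites is close to $1$.

We prove that every KCM, in every dimension, converges exponentially fast to equilibrium after any change of density within the regime of positive spectral gap, provided that the change is spread over a long enough time. A power of the relaxation time suffices, and small changes may be made instantaneously. We then find the density at which a critical two-dimensional KCM, cooled linearly over a time $T$, falls out of equilibrium. If $\alpha$ is the difficulty of the model, this density is $(\log T)^{-1/\alpha+o(1)}$ when there are finitely many stable directions and $(\log T)^{-1/(2\alpha)+o(1)}$ otherwise.
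\end{abstract}

\section{Introduction}
\label{sec:intro}

Kinetically constrained models (KCM) were proposed by Fredrickson and Andersen~\cite{FA84} as a simple description of a liquid near its glass transition (see \cite{RS03,HTbook} for surveys). Each site of $\bbZ^d$ is empty or occupied. At rate one it tries to refresh its state, becoming empty with probability $q$. The attempt succeeds only if one of finitely many prescribed sets of neighbours is entirely empty, and the list of these sets is the \emph{update family} $\cU$. The product measure $\mu_q$ with density $q$ of empty sites is reversible. Low temperature corresponds to small $q$.

The stationary process is now understood in considerable detail. Its basic time scales are the relaxation time $\trel(q)$ and the mean $\bbE_q(\tau_0)$ of the first time the origin is empty. Building on the classification of bootstrap percolation~\cite{BSU15,BDMS23}, Martinelli, Morris and Toninelli~\cite{MMT19}, Hartarsky, Mar\^ech\'e and Toninelli~\cite{HMT20} and Hartarsky, Martinelli and Toninelli~\cite{HMT21} showed that every critical family on $\bbZ^2$ with difficulty $\alpha$ satisfies
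\begin{equation}
\label{eq:nu}
\bbE_q(\tau_0)=\exp\big(q^{-\nu+o(1)}\big),\qquad
\nu=\begin{cases}\alpha&\text{if there are finitely many stable directions,}\\2\alpha&\text{otherwise.}\end{cases}
\end{equation}
The logarithmic corrections were subsequently found in~\cite{HM22,Har24}.

A glass, however, is obtained by cooling, and it appears when the system stops following equilibrium. This raises two questions that the stationary theory does not answer. If the temperature is changed, does the system ever reach its new equilibrium? If it is cooled at a given rate, at which temperature does it fall out of equilibrium?

For an instantaneous change, or \emph{quench}, the first question was formulated by Cancrini, Martinelli, Schonmann and Toninelli~\cite{CMST10}. They expected exponentially fast convergence whenever both densities are in the ergodic regime and the spectral gap is positive. They proved this for the East model, and for all one-dimensional models when the two densities are close. Later works treat the East model in higher dimensions~\cite{Mar19}, and the one-spin facilitated model and other supercritical models for $q$ large enough~\cite{BCMRT13,Mar20}; see also~\cite{MST25}. For a general family in dimension $d\ge2$ the best result is due to Hartarsky and F.~Toninelli~\cite{HT24}, and it requires the final density $q$ to be close to $1$. In finite volume, Chleboun~\cite{Chl26} recently obtained linear time mixing throughout the ergodic regime for oriented families, a class which contains no critical family. The second question is much studied in physics (see \cite{RS03,KGC13}), but we know of no rigorous answer for critical KCM.

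The difficulty is easy to state. KCM are not attractive, and they satisfy no logarithmic Sobolev inequality~\cite{CMRT08}. The spectral gap gives a decay $e^{-t/\trel}$ in $L^2(\mu_q)$. But the density of $\mu_p$ with respect to $\mu_q$, in the region that influences the origin up to time $t$, has $L^2$ norm $e^{\Theta(t^d)}$. For $d\ge2$ the loss exceeds the gain, however close $p$ is to $q$.

In this work we answer the first question for all update families and all dimensions, when the temperature is changed at a small positive rate (Theorem~\ref{th:main} and Corollary~\ref{cor:main}). The initial and final densities are arbitrary in the regime of positive gap, and the time needed is a power of $\trel$. We also prove the prediction of~\cite{CMST10} for small instantaneous quenches, for every model and at every density in this regime (Theorem~\ref{th:quench}). We do not settle the case of large instantaneous quenches. We then answer the second question for all critical families on $\bbZ^2$ (Theorem~\ref{th:glass}). Under linear cooling over a time $T$, equilibrium is lost at density
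\[\qg(T)=(\log T)^{-1/\nu+o(1)},\]
with $\nu$ as in~\eqref{eq:nu}. Thus the two stationary universality classes also govern the dependence of the glass transition on the cooling rate. Along the way we show that $\trel$ is monotone in $q$ for every KCM (Proposition~\ref{prop:mono}), a fact we have not found in the literature.

Slow cooling of finite Markov chains is the subject of simulated annealing~\cite{Haj88,HS88}, whose estimates deteriorate with the volume. Closer in spirit is the adiabatic theorem for extended quantum systems of Bachmann, De Roeck and Fraas~\cite{BDF18}, which also combines a gap with a finite speed of propagation, but relies on unitarity. Our proofs use several classical devices: the Efron--Stein decomposition~\cite{ES81}, summation over trees as in cluster expansions, Lindeberg's replacement scheme, sprinkling and weak Poincar\'e inequalities~\cite{RW01}. The lower bounds on $\qg$ use the covering argument of~\cite{AL88,BDMS23} and the bottleneck constructed in~\cite{HMT20}.

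Section~\ref{sec:background} gives the definitions and states the results, and Section~\ref{sec:sketch} outlines the proofs. After some preliminaries in Section~\ref{sec:prelim}, we show in Section~\ref{sec:stability} that equilibrium attracts all its sparse perturbations. Section~\ref{sec:cooling} treats slow cooling and Section~\ref{sec:glass} the glass transition. Section~\ref{sec:open} lists open problems.

\section{Models and background}
\label{sec:background}

\subsection{Bootstrap percolation}
An \emph{update family} $\cU$ is a finite non-empty collection of finite non-empty subsets of $\bbZ^d\setminus\{0\}$. A set $A\subset\bbZ^d$ is \emph{closed} if $x\in A$ whenever $x+U\subset A$ for some $U\in\cU$. The \emph{closure} $[A]$ is the smallest closed set containing $A$. It is the set eventually infected by bootstrap percolation started from $A$.

Let $d=2$, and for $u\in S^1$ let $\bbH_u=\{x\in\bbZ^2:\langle x,u\rangle<0\}$. The direction $u$ is \emph{stable} if $\bbH_u$ is closed.

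\begin{defn}[\cite{BSU15,BDMS23}]
The family $\cU$ is \emph{critical} if every open semicircle contains a stable direction and some open semicircle contains only finitely many. For an isolated stable direction $u$, let $\alpha(u)$ be the least size of a set $Z\subset\bbZ^2$ such that $[\bbH_u\cup Z]\setminus\bbH_u$ is infinite. Set $\alpha(u)=\infty$ for the other stable directions and $\alpha(u)=0$ for unstable ones. The \emph{difficulty} of $\cU$ is $\alpha=\inf_C\sup_{u\in C}\alpha(u)$, where $C$ ranges over open semicircles.
\end{defn}

For critical families $\alpha$ is a positive integer.

\subsection{Kinetically constrained models}
Let $\Omega=\{0,1\}^{\bbZ^d}$, where $0$ means \emph{empty} and $1$ means \emph{occupied}. Under the product measure $\mu_q$ each site is empty with probability $q$. The \emph{constraint} $c_x(\omega)$ is the indicator that $x+U$ is entirely empty for some $U\in\cU$. It does not depend on $\omega_x$.

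Each site carries an independent Poisson clock of rate one. A \emph{ring} $(x,t)$ of the clock at $x$ is \emph{legal} if $c_x(\omega(t-))=1$. In that case $\omega_x$ is resampled with an independent coin and becomes empty with probability $q$. This defines a Feller process~\cite{Lig05}, whose semigroup $P_t$ is self-adjoint in $L^2(\mu_q)$. Its Dirichlet form on local functions is
\[\cD_q(f)=\sum_{x}\mu_q(c_x\Var_xf),\]
where $\Var_x$ is the variance with respect to $\omega_x$. The \emph{relaxation time} $\trel(q)\in[1,\infty]$ is the least constant such that $\Var_{\mu_q}(f)\le\trel(q)\,\cD_q(f)$ for all local $f$. We set
\[\qct=\inf\{q:\trel(q)<\infty\}.\]
One has $\qct=0$ for all critical and supercritical families in any dimension (see \cite{Har21,BBMS} and \cite[Section~3]{HT24}). This includes the Fredrickson--Andersen models FA-$j$f with $j\le d$, in which a site needs $j$ empty nearest neighbours. We write $\bbP_q$ and $\bbE_q$ for the stationary process, and $\tau_0$ for the first time the origin is empty. A \emph{legal path} is a finite sequence of configurations, each obtained from the previous one by flipping a site whose constraint is satisfied.

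\begin{defn}[Schedule]
A \emph{$T$-schedule} is a function $q\colon[0,\infty)\to(0,1)$ which is Lipschitz with constant $1/T$ and constant on $[T,\infty)$. The associated process starts from $\mu_{q(0)}$, and a legal ring at time $t$ uses a coin with parameter $q(t)$. Its law at time $t$ is denoted by $\pi_t$.
\end{defn}

\subsection{Results}
Let $B(x,r)$ be the ball of radius $r$ around $x$ in $\bbZ^d$ for the supremum norm, and set
\[a=\frac1{4d+8}.\]

\begin{thm}[Slow cooling]
\label{th:main}
For every update family $\cU$ on $\bbZ^d$ there exists $T_0$ with the following property. Let $T\ge T_0$, and consider a $T$-schedule with values in $[q_-,q_+]$, where
\[\max\Big\{\trel(q_-),\frac1{q_-},\frac1{1-q_+}\Big\}\le T^a.\]
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every $t\le T$ and every event $E$ depending only on $B(0,T^a)$,
\[|\pi_t(E)-\mu_{q(t)}(E)|\le T^{-a}\mu_{q(t)}(E)+e^{-T^a/3}.\]
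\item For every local function $f$ there exists $C<\infty$ such that, for all $t\ge0$,
\[|\pi_t(f)-\mu_{q(T)}(f)|\le C\exp\big(-t/T^{2d+1}\big).\]
\end{enumerate}
\end{thm}

Since $\trel$ is non-increasing (Proposition~\ref{prop:mono}), it is finite on all of $(\qct,1)$. This gives the following.

\begin{cor}
\label{cor:main}
Let $\cU$ be any update family on $\bbZ^d$ and let $p,q\in(\qct,1)$. Start from $\mu_p$ and move the parameter linearly from $p$ to $q$ over a time $T$. If $T$ is large enough, the process converges to $\mu_q$ exponentially fast.
\end{cor}

\begin{thm}[Small quench]
\label{th:quench}
For every update family $\cU$ on $\bbZ^d$ there exists $c>0$ with the following property. Let $q\in(0,1)$ satisfy $\trel(q)<\infty$, and let $|p-q|\le c\sqrt{q(1-q)}\,\trel(q)^{-d}$. Then for every local $f$ there exists $C<\infty$ such that the KCM with parameter $q$ satisfies
\[|\mu_p(P_tf)-\mu_q(f)|\le Ce^{-t/(2\trel(q))}\qquad\text{for all }t\ge0.\]
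\end{thm}

For the glass transition, fix $q_0\in(0,1)$ and cool linearly all the way down, so that $q(t)=q_0(1-t/T)$ for $0\le t<T$.

\begin{defn}[Glass transition]
\label{def:glass}
The system is \emph{in equilibrium at time $t$} if
\begin{equation}
\label{eq:ineq}
|\pi_t(E)-\mu_{q(t)}(E)|\le\tfrac12\mu_{q(t)}(E)+T^{-d-1}
\end{equation}
for every event $E$ depending only on $B(0,T^a)$. The \emph{glass transition density} $\qg(T)$ is the supremum of $q(t)$ over the times $t<T$ at which the system is not in equilibrium.
\end{defn}

The last term in~\eqref{eq:ineq} discards events too rare to occur in the space-time region of volume $O(T^{d+1})$ which influences a given site during the experiment. All other events in the window must have the correct probability up to a constant factor.

\begin{thm}[Universality of the glass transition]
\label{th:glass}
Let $\cU$ be a critical update family on $\bbZ^2$ with difficulty $\alpha$. Let $\nu=\alpha$ if $\cU$ has finitely many stable directions and $\nu=2\alpha$ otherwise. There exists $C=C(\cU,q_0)$ such that, for all large $T$,
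\[\frac1C\Big(\frac1{\log T}\Big)^{1/\nu}\le\qg(T)\le C\Big(\frac{(\log\log T)^4}{\log T}\Big)^{1/\nu}.\]
\end{thm}

The proof gives $\qg(T)=\Theta((\log T)^{-1/\nu})$ whenever $\log\bbE_q(\tau_0)=O(q^{-\nu})$. This is the case for FA-$2$f~\cite{HMT23} and for the balanced families with infinitely many stable directions~\cite{Har24}.

\section{Sketch of the proof}
\label{sec:sketch}

A measure close to $\mu_q$ can be expanded as a sum of signed perturbations, indexed by finite sets $S$ of \emph{defects}. The gap gives each term a single factor $e^{-t/\trel}$, which is not summable over $S$. However, groups of defects at distance $k$ from each other do not interact for a time of order $k$. During this time \emph{each} group yields its own decay factor (Lemma~\ref{lem:simul}). Choosing the best $k$, we obtain a decay in the edge lengths of a minimal spanning tree of $S$, and this is summable (Lemma~\ref{lem:trees}). The result is the Stability Proposition~\ref{prop:stability}, which contains Theorem~\ref{th:quench}.

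We cannot simply iterate small quenches. Each leaves rare extended defects behind, and the $L^2$ norm of a defect grows at every later change of temperature, at a rate proportional to its volume. Instead we work in total variation. Over a short period, the slowly cooled process is a process at constant temperature in which a few coins have been tampered with. Around any site we can find an annulus and a time interval containing no such coin. The annulus isolates the site, and during the interval the gap erases the memory of its state (Lemma~\ref{lem:forget}). Hence we may resample sites from the current equilibrium, one at a time and regardless of the constraints, almost without changing the law. This proves Theorem~\ref{th:main}(i). Performing the same replacement independently in distant regions shows that the law after cooling satisfies the hypothesis of the Stability Proposition, which gives (ii).

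For the upper bound in Theorem~\ref{th:glass} we need to use $\bbE_q(\tau_0)$ in place of $\trel$, since this is the quantity bounded in \cite[Theorem~1]{HMT21}. By superposing independent copies of the process, we turn a bound on $\bbE_q(\tau_0)$ into a Poincar\'e inequality with a small error (Proposition~\ref{prop:weak}), and this is enough for~(i). The two lower bounds have different causes. With finitely many stable directions, we use that the dynamics preserves the closure of the empty sites. Some critical droplet therefore survives within distance $O(T)$ of a typical site, although equilibrium would eventually require them to be much rarer. With infinitely many stable directions equilibrium is lost earlier. Cooling should make large occupied regions more frequent, but creating them requires crossing the energy barrier of~\cite{HMT20}.

\section{Preliminaries and notation}
\label{sec:prelim}

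Fix $\cU$, and an integer $R\ge1$ such that all its sets lie in $B(0,R)$. Distances are taken in the supremum norm $|\cdot|$, and $A^r=\{x\in\bbZ^d:\dist(x,A)\le r\}$. Unless otherwise stated, constants depend only on $\cU$ and $d$. The support $\supp f$ of a function is the set of sites on which it depends. When $q$ is fixed we write $\mu=\mu_q$, we take the norms $\|\cdot\|_1,\|\cdot\|_2$ with respect to $\mu$, and $\mu_Af$ is the average of $f$ over the variables in $A$. For a signed measure, $\|\cdot\|$ is the total mass of its absolute value.

\paragraph{Chains}
A \emph{chain} is a finite sequence of rings with increasing times, in which consecutive sites are at distance at most $R$. A finite set $W$ is \emph{$r$-quiet} during a time interval $I$ if every chain in $W\times I$ has fewer than $r/R$ rings. The two ends of such a chain are then at distance less than $r-R$. This event depends only on the clocks in $W$. Set $v=8R(2R+1)^d$.

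\begin{lem}
\label{lem:speed}
If $r\ge v|I|$, then $W$ is $r$-quiet during $I$ with probability at least $1-|W|e^{-r/R}$.
\end{lem}
\begin{proof}
The expected number of chains in $W\times I$ with $j=\lceil r/R\rceil$ rings is at most $|W|((2R+1)^d|I|)^j/j!\le|W|(e/8)^j$.
\end{proof}

\paragraph{Gates}
The \emph{gate} at $x$ with parameter $p$ is the Markov kernel which resamples $\omega_x$ with a coin of parameter $p$ if $c_x=1$, and does nothing otherwise. A \emph{free gate} resamples $\omega_x$ in all cases. A \emph{circuit} is a finite sequence of gates. We let it act on measures on the configurations of a finite set containing all the sites involved. Given the clocks, the KCM in which only finitely many sites are updated is a circuit, and the KCM on $\bbZ^d$ is the local limit of these. Gates do not increase $\|\cdot\|$, and gates at distance more than $R$ commute.

On densities with respect to $\mu=\mu_q$, the gate at $x$ with parameter $p$ acts as
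\[\varphi\longmapsto(1-c_x)\varphi+c_x\,\psi(\omega_x)\,\mu_x\varphi,\qquad\psi(0)=\frac pq,\quad\psi(1)=\frac{1-p}{1-q},\]
with $c_x$ replaced by $1$ for a free gate. We read off the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The gate commutes with multiplication by functions not depending on $\omega_x$, and it adds at most $B(x,R)$ to the support. If $|p-q|\le\min(q,1-q)$, it at most doubles $\|\cdot\|_\infty$.
\item\label{G2} If $p=q$, the gate is an orthogonal projection in $L^2(\mu)$. It does not increase $\|\cdot\|_\infty$, and it fixes the functions not depending on $\omega_x$. If it is also free, it does not enlarge the support.
\end{enumerate}
For a local function $g$, let $\Pi_tg$ be obtained by applying, in chronological order, the gates with parameter $q$ at all rings up to time $t$. By~\ref{G2} the support spreads only along chains starting in $\supp g$, so almost surely only finitely many gates act. By reversibility, $P_tg=\bbE(\Pi_tg)$. A ring at $x$ decreases $\|\varphi\|_2^2$ by exactly $\mu(c_x\Var_x\varphi)$, and therefore
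\begin{equation}
\label{eq:mart}
\|\Pi_tg\|_2^2+\int_0^t\cD_q(\Pi_ug)\,\mathrm du\quad\text{is a martingale.}
\end{equation}

\paragraph{Sprinkling}
The sitewise product $\sigma\eta$ of two configurations is empty wherever one of them is, so $c_x(\eta)\le c_x(\sigma\eta)$. We use this twice. Write $\nabla_xf$ for the value of $f$ with $x$ empty minus its value with $x$ occupied.

\begin{prop}[Monotonicity]
\label{prop:mono}
If $0<q<p<1$, then $\trel(p)\le\trel(q)$.
\end{prop}
\begin{proof}
Let $\eta\sim\mu_q$ and $\sigma\sim\mu_s$ be independent, where $(1-q)(1-s)=1-p$. Then $\omega=\sigma\eta$ has law $\mu_p$. At a single site,
\[\Var\big(\bbE(\omega_x|\sigma_x)\big)=(1-p)(p-q)=(1-q/p)\Var(\omega_x).\]
Expanding a local function $f$ in products of centred single-site variables, we get $\Var(\bbE(f(\omega)|\sigma))\le(1-q/p)\Var_{\mu_p}(f)$. The Poincar\'e inequality in $\eta$ now gives
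\begin{align*}
\frac qp\Var_{\mu_p}(f)\le\bbE\big(\Var(f(\omega)|\sigma)\big)
&\le\trel(q)\sum_x\bbE\big(c_x(\eta)\,q(1-q)\,\sigma_x\,(\nabla_xf(\omega))^2\big)\\
&\le\trel(q)\,q(1-p)\sum_x\mu_p\big(c_x(\nabla_xf)^2\big)=\frac qp\,\trel(q)\,\cD_p(f).\qedhere
\end{align*}
\end{proof}

\begin{prop}[Weak Poincar\'e inequality]
\label{prop:weak}
There is a constant $C$ with the following property. Let $k\ge1$ be an integer, $0<q\le1/2$, $kq\le p<1$ and $t\ge C$, and suppose that $\bbE_q(\tau_0)\le\sqrt t/3$. Then every local function $g$ satisfies
\[\Var_{\mu_p}(g)\le Ckt^{d+1}\cD_p(g)+t^{-k/2}\,|\supp g|\,\|g\|_\infty^2.\]
\end{prop}
\begin{proof}
Let $B=B(0,2vt)$. Start a process $\eta$ from $\mu_q$ conditioned to have the origin occupied, update only the sites of $B\setminus\{0\}$, and kill it at rate $c_0(\eta)$. If $B$ is $vt$-quiet during $(0,t]$, then $\eta$ survives until time $t$ exactly when the KCM on $\bbZ^d$, with the same initial state, clocks and coins, has no legal ring at the origin. The survival probability is therefore at most
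\[2\bbP_q(\tau_0>t)+|B|e^{-t}\le t^{-1/2}.\]

Take $k$ independent copies $\eta^1,\dots,\eta^k$, and kill the whole system as soon as one copy is killed. Add an independent static configuration $\sigma\sim\mu_s$ with $(1-s)(1-q)^k=1-p$. Then $\omega=\sigma\eta^1\cdots\eta^k$ initially has law $\mu_p$ away from the origin. The generator $-H$ of the killed system is self-adjoint for the initial law, and $H\ge0$. Let $u=\nabla_0g$, and view $F=u(\omega)$ as a function of $(\sigma,\eta^1,\dots,\eta^k)$. Since $1\le tH+e^{-tH}$,
\[\mu_p(u^2)\le t\langle F,HF\rangle+t^{-k/2}\|u\|_\infty^2.\]
Let $c'_y$ be the constraint at $y$ evaluated with the origin occupied. The computation in the previous proof gives
\[\langle F,HF\rangle\le k\sum_{y\in B\setminus\{0\}}\mu_p(c'_y\Var_yu)+k\,\mu_p(c_0u^2).\]
We have $p(1-p)u^2=\Var_0g\le\|g\|^2_\infty$. Moreover $c'_y\le c_y$ whatever the state of the origin, so $p(1-p)\mu_p(c'_y\Var_yu)\le2\mu_p(c_y\Var_yg)$. Hence
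\[\mu_p(\Var_0g)\le2kt\sum_{y\in B}\mu_p(c_y\Var_yg)+t^{-k/2}\|g\|_\infty^2.\]
The same bound holds around every site, and we conclude by the Efron--Stein inequality $\Var_{\mu_p}(g)\le\sum_{x\in\supp g}\mu_p(\Var_xg)$.
\end{proof}

\section{Stability of equilibrium}
\label{sec:stability}

In this section $q$ is constant and $\gamma=1/\trel(q)\in(0,1]$. Fix an integer $L\ge1$ and partition $\bbZ^d$ into \emph{blocks} $Q_z=Lz+\{0,\dots,L-1\}^d$. For a finite set $S\subset\bbZ^d$ let $Q_S=\bigcup_{z\in S}Q_z$. A function $g$ is \emph{$S$-centred} if it depends only on $Q_S$ and $\mu_{Q_z}g=0$ for every $z\in S$.

For an integer $k\ge1$, the \emph{$k$-components} of $S$ are its connected components when points at distance less than $k$ are joined. Let $N(S,k)$ be their number, and set
\[M(S)=\max_{k\ge1}\,k\,(N(S,k)-1).\]

\subsection{Simultaneous decay}

\begin{lem}
\label{lem:simul}
There is a constant $C_1\ge e$ with the following property. Let $g$ be $S$-centred, let $k\ge8R$ and let $s=k/(8v)$.
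\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $\|P_sg\|_2\le(C_1L^d)^{|S|}\,e^{-\gamma sN(S,k)/2}\,\|g\|_2$.
\item Suppose that $f$ depends only on $Q_O$, and that $n$ of the $k$-components of $S$ are at distance at least $k$ from the finite set $O$. Then for all $t\le s$,
\[|\mu(gP_tf)|\le(C_1L^d)^{|S|}\,e^{-sn}\,\|g\|_1\|f\|_\infty.\]
\end{enumerate}
\end{lem}
\begin{proof}
Let $r=k/8=vs\ge R$. Let $S_i$ be the $k$-components of $S$ and $A_i=Q_{S_i}$. The sets $A_i$ are at distance at least $8r$ from each other. Define
\[V_i=\{x:\dist(x,A_i)<r\},\quad H_i=\{x:r\le\dist(x,A_i)\le2r\},\quad W_i=\{x:\dist(x,A_i)<4r\}.\]
Let $G_i$ be the event that $W_i$ is $r$-quiet during $(0,s]$. The $W_i$ are disjoint, so these events are independent. Since $s\le r/(2R)$, Lemma~\ref{lem:speed} gives
\begin{equation}
\label{eq:Gi}
\bbP(G_i^c)\le|S_i|(L+8r)^de^{-r/R}\le CL^d|S_i|e^{-s}.
\end{equation}
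On $G_i$, a chain in $(0,s]$ starting in $A_i$ ends at distance less than $r-R$ from $A_i$. A chain starting outside $W_i$ ends at distance more than $3r$ from $A_i$, as one sees by considering its last portion inside $W_i$.

For (b), if $G_i$ occurs for one of the $n$ components, then $\Pi_tf$ does not depend on $A_i$, and so $\mu(g\Pi_tf)=0$. In all cases $|\mu(g\Pi_tf)|\le\|g\|_1\|f\|_\infty$. The claim follows from independence and~\eqref{eq:Gi}.

For (a), write $g_u=\Pi_ug$. Define sets $\Sigma_u\supset\supp g_u$ by starting from $\Sigma_0=Q_S$ and adding $B(x,R)$ at each ring $(x,u)$ with $x\in\Sigma_{u-}$. Call $i$ \emph{isolated} at time $u$ if $\Sigma_u\cap H_i=\varnothing$, and let $N_u$ be the number of isolated indices. This number is non-increasing in $u$. By the above, $i$ is isolated at time $s$ if $G_i$ occurs.

As long as $i$ is isolated, we have $\mu_{V_i}g_u=0$. Indeed, this holds at time $0$. A ring at a site $x\in\Sigma_{u-}$ which leaves $i$ isolated has $B(x,R)$ either contained in $V_i$ or disjoint from $V_i$. In the first case its gate preserves the average over $V_i$, and in the second it commutes with $\mu_{V_i}$.

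Now let $i$ be isolated at time $u$, and fix the configuration outside $V_i\cup H_i$. Then $g_u$ becomes a function of the variables in $V_i$ with mean zero, and the constraints at the sites of $V_i$ do not involve the fixed variables. Applying the Poincar\'e inequality to this function and averaging, we get
\[\sum_{x\in V_i}\mu(c_x\Var_xg_u)\ge\gamma\|g_u\|_2^2.\]
Summing over the isolated indices gives $\cD_q(g_u)\ge\gamma N_u\|g_u\|_2^2$. By~\eqref{eq:mart}, the process $\|g_u\|_2^2\exp(\gamma\int_0^uN_{u'}\,\mathrm du')$ is a supermartingale, so $\bbE(\|g_s\|_2^2e^{\gamma sN_s})\le\|g\|_2^2$. By the Cauchy--Schwarz inequality,
\[\|P_sg\|_2\le\bbE\|g_s\|_2\le\|g\|_2\,\bbE\big(e^{-\gamma sN_s}\big)^{1/2}\le\|g\|_2\prod_i\big(e^{-\gamma s}+\bbP(G_i^c)\big)^{1/2}.\]
We conclude using~\eqref{eq:Gi}, $\gamma\le1$ and $1+CL^d|S_i|\le(1+CL^d)^{|S_i|}$.
\end{proof}

\subsection{Summing over trees}

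\begin{lem}
\label{lem:trees}
There exists $c_1=c_1(d)\in(0,1)$ such that, for all $b\in(0,1]$,
\[\sum_{S\ni0}(c_1b^d)^{|S|}e^{-bM(S)}<\infty,\]
where the sum runs over finite subsets of $\bbZ^d$.
\end{lem}
\begin{proof}
Let $|S|=n+1$, and let $\ell_1\ge\dots\ge\ell_n$ be the edge lengths of a minimal spanning tree of $S$. The number of edges of length at least $k$ is $N(S,k)-1$, so $j\ell_j\le M(S)$ for each $j$. Therefore
\[\sum_{j=1}^n\sqrt{b\ell_j}\le2\sqrt{bM(S)n}\le bM(S)+n.\]
The set $S$ is determined by a rooted plane tree with $n$ edges, of which there are at most $4^n$, and by one displacement vector for each edge. The sum is thus at most
\[\sum_{n\ge0}\Big(4ec_1b^d\sum_{z\in\bbZ^d}e^{-\sqrt{b|z|}}\Big)^n.\]
The inner sum is $O(b^{-d})$, so the series converges if $c_1$ is small.
\end{proof}

\subsection{Sparse perturbations}

Given a probability measure $\pi$ on $\Omega$ and a finite non-empty set $S$, define the $S$-centred function
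\begin{equation}
\label{eq:gS}
g_S=\prod_{z\in S}(1-\mu_{Q_z})\,\frac{\mathrm d\pi|_{Q_S}}{\mathrm d\mu|_{Q_S}}.
\end{equation}
These are the Efron--Stein components of $\pi$. Expanding the identity operator as a product of the operators $\mu_{Q_z}+(1-\mu_{Q_z})$, we see that every $F$ depending only on $Q_{S_0}$ satisfies
\begin{equation}
\label{eq:expansion}
\pi(F)=\mu(F)+\sum_{\varnothing\ne S\subset S_0}\mu(g_SF).
\end{equation}

\begin{prop}[Stability]
\label{prop:stability}
There is a constant $c_2>0$ with the following property. Let $\theta\in(0,1]$ and $\kappa=c_2(\theta\gamma/L)^d$. Suppose that
\[\|g_S\|_1^{1-\theta}\|g_S\|_2^\theta\le\kappa^{|S|}\qquad\text{for all finite non-empty }S.\]
Then for every local $f$ there exists $C<\infty$ such that $|\pi(P_tf)-\mu(f)|\le Ce^{-\theta\gamma t/2}$ for all $t\ge0$.
\end{prop}
\begin{proof}
We may assume that $\|f\|_\infty\le1$ and that $f$ depends only on $Q_O$, where $O$ is a ball centred at $0$. Put $a_S=|\mu(g_SP_tf)|$. As $P_tf$ is continuous, its conditional expectations given larger and larger boxes converge to it uniformly. Applying~\eqref{eq:expansion} to them gives $|\pi(P_tf)-\mu(f)|\le\sum_Sa_S$.

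The semigroup is self-adjoint and contracts both $L^1$ and $L^2$, so for $s\le t$ we have
\begin{equation}
\label{eq:interp}
a_S\le\|P_tg_S\|_1\le\|g_S\|_1^{1-\theta}\|P_sg_S\|_2^\theta.
\end{equation}
Taking $s=t$ and using the gap, we get
\begin{equation}
\label{eq:time}
a_S\le\kappa^{|S|}e^{-\theta\gamma t}.
\end{equation}
We claim that also, with $b=\theta\gamma/(32v)$,
\begin{equation}
\label{eq:space}
a_S\le e^{|O|}(C_1L^d\kappa)^{|S|}e^{-2bM(S\cup O)}.
\end{equation}
Let $k$ attain the maximum defining $M(S\cup O)$, let $n=N(S\cup O,k)-1$ and let $s=k/(8v)$. Then $2bM(S\cup O)=\theta\gamma sn/2$. If $k<8R$, this is at most $|S|+|O|$, and~\eqref{eq:space} follows from~\eqref{eq:time}. If $k\ge8R$, then $O$ lies in a single $k$-component of $S\cup O$. The $n$ others are $k$-components of $S$ at distance at least $k$ from $O$. When $s\le t$ we use~\eqref{eq:interp} and Lemma~\ref{lem:simul}(a). When $s>t$ we use Lemma~\ref{lem:simul}(b) and $\|g_S\|_1\le\kappa^{|S|}$. This proves the claim.

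Choose $c_2$ so that $C_1L^d\kappa\le c_1b^d$. The geometric mean of~\eqref{eq:time} and~\eqref{eq:space} gives
\[a_S\le e^{|O|}e^{-\theta\gamma t/2}(c_1b^d)^{|S|}e^{-bM(S\cup O)}.\]
Each set $S'\ni0$ equals $S\cup O$ for at most $2^{|O|}$ sets $S$, and these satisfy $|S|\ge|S'|-|O|$. Lemma~\ref{lem:trees} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:quench}]
Take $L=\theta=1$ and $\pi=\mu_p$. Then $g_S$ is a product of single-site functions, and $\|g_S\|_2=(|p-q|/\sqrt{q(1-q)})^{|S|}$. Apply Proposition~\ref{prop:stability}.
\end{proof}

\section{Slow cooling}
\label{sec:cooling}

\subsection{Setup}
Fix a $T$-schedule with $T$ large, and set
\[m=\lceil T^a\rceil,\qquad w=m^3,\qquad r=2vw,\qquad\rho=4rm,\qquad\eps=\frac{2wm}T=O(m^{-4d-4}).\]
Throughout this section we assume that, for some $\delta\ge0$, all $t\ge0$ and all local $g$,
\begin{equation}
\label{eq:hyp}
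\frac1m\le q(t)\le1-\frac1m,\qquad\Var_{\mu_{q(t)}}(g)\le m\,\cD_{q(t)}(g)+\delta\,|\supp g|\,\|g\|_\infty^2.
\end{equation}
In the setting of Theorem~\ref{th:main} this holds with $\delta=0$, by Proposition~\ref{prop:mono}. A quantity is \emph{negligible} if it is at most $m^{C}(e^{-m/2}+\sqrt\delta)$ for all large $T$, with $C$ depending only on $d$. A gate placed at time $t$, free or not, has parameter $q(t)$ unless we say otherwise. Note that $q(\cdot)$ varies by at most $\eps/m$ over a time $2w$.

\subsection{Forgetting a site}

\begin{lem}
\label{lem:forget}
Let $s\ge0$, $x\in\bbZ^d$, $B=B(x,\rho)$ and $F\subset B\setminus\{x\}$. There is a random variable $Y$, determined by the rings in $B\times(s,s+2w]$ and with negligible expectation, such that the following holds.

Consider a circuit whose gates in $B$ are those of these rings, together with free gates at the sites of $F$ at time $s+w$. Its gates outside $B$ are arbitrary. Apply it to the product of $\mu_{q(s)}$ on $B$ and any probability measure outside $B$. Then adding a free gate at $x$ at time $s+w$ changes the output by at most $Y$ in the norm $\|\cdot\|$.
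\end{lem}
\begin{proof}
Write $q=q(s)$ and take densities with respect to $\mu=\mu_q$. \emph{Mark} each gate of the first circuit in $B$ independently with probability $\eps$. Give an unmarked gate the parameter $q$, and give a marked gate at time $t$ the parameter $q+(q(t)-q)/\eps$, which is within $1/m$ of $q$. Averaging over the marks restores the original circuit. We use the same marks for both circuits. The additional gate at $x$ keeps its parameter.

Since $(2w+1)|B|\eps=O(1/m)$, the number $N$ of marks satisfies
\[\bbE(2^N)\le e^{(2w+1)|B|\eps}\le2.\]
Let $G$ be the event that $N<m$ and that $B$ is $r$-quiet during $(s,s+2w]$. By Markov's inequality and Lemma~\ref{lem:speed}, $\bbP(G^c)$ is negligible. On $G$, choose the smallest $i,j\in\{0,\dots,m-1\}$ such that, with $b=4ri$,
\begin{itemize}
\item no marked gate has its site in the annulus $B(x,b+4r)\setminus B(x,b)$, and
\item no marked gate has its time in $I=(s+w+jm^2,\,s+w+(j+1)m^2]$.
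\end{itemize}
Let $V=B(x,b+2r)$. Let $h_t$ be obtained from the constant function $1$ by applying the gates of the first circuit located in $V$, up to time $t$. Define $h'_t$ in the same way for the second circuit. Let $\varphi_t$ be obtained from the initial density by applying the gates outside $V$, which are the same in both circuits.

\medskip\noindent\textbf{Claim.} On $G$, the functions $h_t$ and $h'_t$ depend only on $V$, and $\varphi_t$ does not depend on $V$. The densities produced by the two circuits at time $t$ are $h_t\varphi_t$ and $h'_t\varphi_t$.

\begin{proof}[Proof of the Claim]
The gates in $V$ with parameter different from $q$ lie in $B(x,b)$. By~\ref{G1} and~\ref{G2}, a site in the support of $h_t$ or $h'_t$ is either in $B(x,b+R)$, or within distance $R$ of the end of a chain in $B$ starting there. Its distance from $x$ is therefore at most $b+r+R\le b+2r$.

The initial density does not depend on $B$, and the gates in $B(x,b+4r)\setminus V$ have parameter $q$. Hence a site in the support of $\varphi_t$ is either outside $B(x,b+4r-R)$, or within distance $R$ of the end of a chain in $B$ starting there. Its distance from $x$ is more than $b+3r-R\ge b+2r$. The product formula now follows from~\ref{G1}, by induction over the gates.
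\end{proof}

Let $t^-$ and $t^+$ be the endpoints of $I$. On $G$, the two laws at time $t^+$ differ by $\|h_{t^+}-h'_{t^+}\|_1$, and later gates do not increase this distance. We may therefore take for $Y$ the average over the marks of
\[2\cdot\mathbf 1_{G^c}+\big(\|h_{t^+}-1\|_2+\|h'_{t^+}-1\|_2\big)\mathbf 1_G.\]
It depends only on the rings in $B\times(s,s+2w]$.

To bound $\bbE(Y)$ we sum over the $m^2$ possible pairs $(i,j)$. Fix a deterministic pair. Then $h=h_{t^-}$ is defined whether or not $G$ occurs, and is determined by the rings and marks up to time $t^-$. It has mean $1$, and $\|h\|_\infty\le2^{N}$ by~\ref{G1} and~\ref{G2}. Condition on this past, and let $\Pi_uh$ be the evolution of $h$ with parameter $q$ under all rings in $(t^-,t^-+u]$. Let $A_u$ be the event that $\supp\Pi_{u'}h\subset B$ for all $u'\le u$, and let $\phi(u)$ be the conditional expectation of $\|\Pi_uh-1\|_2^2\mathbf 1_{A_u}$. The events $A_u$ decrease, so~\eqref{eq:mart} and~\eqref{eq:hyp} give, for $u_1<u_2$,
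\[\phi(u_2)-\phi(u_1)\le-\frac1m\int_{u_1}^{u_2}\big(\phi(u)-\delta|B|\,\|h\|_\infty^2\big)\,\mathrm du.\]
Hence $\phi(m^2)\le\|h\|_\infty^2(e^{-m}+\delta|B|)$.

If $G$ occurs and $(i,j)$ is the chosen pair, then no gate in $B$ during $I$ is marked or free. By the Claim, $h_{t^+}=\Pi_{m^2}h$ and $A_{m^2}$ occurs. The contribution of this pair to $\bbE(\|h_{t^+}-1\|_2\mathbf 1_G)$ is thus at most $\bbE(2^N)(e^{-m}+\delta|B|)^{1/2}$, which is negligible. The same argument applies to $h'$, with $2^{N+1}$ in place of $2^N$.
\end{proof}

\subsection{Following equilibrium}
Let $\Lambda$ be a box of side at most $2T^2$ and let $J\le T$ be a non-negative integer. Define the shrinking boxes $\Lambda_j=\Lambda^{(J+1-j)\rho}$ for $0\le j\le J$. To \emph{refresh} a circuit is to add free gates at all sites of $\Lambda_j$ at time $jw$, for $j=1,\dots,J$.

\begin{lem}
\label{lem:refresh}
There is a random variable $Y_\Lambda$ with negligible expectation such that the following holds. Let $t\ge(J+1)w$, and consider the circuit of any finite set of rings in $(0,t]$ which contains all those in $\Lambda_0\times(0,t]$. Apply it to $\mu_{q(0)}$. Then refreshing changes the output by at most $Y_\Lambda$.
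\end{lem}
\begin{proof}
Add the free gates one at a time, in a fixed order in which $j$ is non-decreasing. Suppose we are adding the gate at $x\in\Lambda_j$ at time $jw$. Just after time $s=(j-1)w$, the configuration in $\Lambda_{j-1}\supset B(x,\rho)$ has law $\mu_{q(s)}$ and is independent of the rest. No free gate has yet been placed after time $jw$. So Lemma~\ref{lem:forget} bounds the change in the law at time $(j+1)w$, and hence at time $t$. Let $Y_\Lambda$ be the sum of these bounds. Their number is at most $J|\Lambda_0|$, which is bounded by a power of $m$ depending only on $d$.
\end{proof}

\begin{prop}
\label{prop:track}
Assume~\eqref{eq:hyp}. There exists $C=C(d)$ such that, for $T$ large, all $t\le T$ and all events $E$ depending only on $B(0,m)$,
\[|\pi_t(E)-\mu_{q(t)}(E)|\le\frac1m\mu_{q(t)}(E)+m^C\big(e^{-m/2}+\sqrt\delta\big).\]
\end{prop}
\begin{proof}
It suffices to consider the circuit of the rings up to time $t$ in an arbitrarily large box. Take $\Lambda=B(0,m)$ and $J=\max(0,\lfloor t/w\rfloor-1)$, so that $0\le t-Jw\le2w$. If $J=0$, refreshing does nothing. Otherwise, by Lemma~\ref{lem:refresh}, we may refresh at a negligible cost. In either case, given the clocks, the law on $\Lambda^\rho$ at time $Jw$ is now $\mu_{q(Jw)}$.

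Except with negligible probability, during $(Jw,t]$ the box $\Lambda^{2r}$ is $r$-quiet and contains $O(m^{3d+3})$ rings. Fix such clocks. The final configuration on $\Lambda$ is unchanged if we delete the gates outside $\Lambda^{2r}$ after time $Jw$. It is therefore a function of $n=O(m^{3d+3})$ independent Bernoulli variables, namely the spins in $\Lambda^{3r}$ at time $Jw$ and the coins of the remaining gates.

If all these variables had parameter $q(t)$, the final law on $\Lambda$ would be $\mu_{q(t)}$. Their actual parameters are within $\eps/m$ of $q(t)$, so each has likelihood ratio in $[1-\eps,1+\eps]$. The conditional probability of $E$ thus lies between $(1-\eps)^n\mu_{q(t)}(E)$ and $(1+\eps)^n\mu_{q(t)}(E)$. Since $n\eps=O(m^{-d-1})$, the result follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
Here $\delta=0$, so part (i) is Proposition~\ref{prop:track}. For part (ii), set
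\[q=q(T),\qquad J=\lceil T/w\rceil,\qquad t_*=(J+1)w\le2T,\qquad L=\lceil T^2\rceil.\]
Note that $L/4\ge\max(vt_*,(J+1)\rho)$. We check that $\pi=\pi_{t_*}$ satisfies the hypothesis of Proposition~\ref{prop:stability} with blocks of side $L$.

Let $E_z$ be the operator on measures which resamples the block $Q_z$ from $\mu=\mu_q$. Fix a finite non-empty $S$. Choose $S'\subset S$ with $|S'|\ge3^{-d}|S|$ whose points are all congruent modulo $3$, so that the boxes $Q_z^L$, $z\in S'$, are disjoint. Let $\sigma$ be the output of the circuit of all rings up to time $t_*$ in a large box, applied to $\mu_{q(0)}$. We shall prove that, uniformly in this box,
\begin{equation}
\label{eq:tensor}
\bbE\Big\|\prod_{z\in S'}(1-E_z)\sigma\Big\|\le e^{-m|S'|/3}.
\end{equation}

Call $z\in S'$ \emph{good} if $Q_z^L$ is $(L/4)$-quiet during $(0,t_*]$. For good $z$, let $\cR_z$ be the set of rings that belong to a chain in $(0,t_*]$ ending in $Q_z^{L/4}$. It contains all rings in $Q_z^{L/4}\times(0,t_*]$, its sites lie in $Q_z^{L/2}$, and it is determined by the clocks in $Q_z^L$. Let $\sigma_z$ be the measure on configurations of $Q_z^L$ obtained by applying the circuit $\cR_z$ to $\mu_{q(0)}$. Set
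\[X_z=\begin{cases}\|(1-E_z)\sigma_z\|&\text{if $z$ is good,}\\2&\text{otherwise.}\end{cases}\]
The variables $X_z$, $z\in S'$, are independent.

If a ring outside $\cR_z$ precedes a ring of $\cR_z$, then they are at distance more than $R$, so their gates commute. We may therefore compute $\sigma$ by first applying the circuits $\cR_z$ of the good indices, and then all other gates. The first stage produces the product of the $\sigma_z$ and of $\mu_{q(0)}$ on the remaining sites. The gates of the second stage lie outside $Q_z^{L/4}$ for each good $z$, so they commute with $E_z$. As they do not increase $\|\cdot\|$, we obtain
\[\Big\|\prod_{z\in S'}(1-E_z)\sigma\Big\|\le\prod_{z\in S'}X_z.\]

For good $z$, refresh $\cR_z$ with $\Lambda=Q_z$, and call the output $\sigma'_z$. By Lemma~\ref{lem:refresh}, $\|\sigma_z-\sigma'_z\|\le Y_{Q_z}$. In the refreshed circuit, the density with respect to $\mu$ just after time $Jw$ does not depend on $Q_z^\rho$, and all later gates have parameter $q$. If $Q_z^\rho$ is $r$-quiet during $(Jw,t_*]$, then by~\ref{G2} the support of this density never reaches $Q_z$, and so $(1-E_z)\sigma'_z=0$. Together with Lemma~\ref{lem:speed}, this shows that $\bbE(X_z)$ is negligible, and in particular at most $e^{-m/3}$. This proves~\eqref{eq:tensor}.

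Letting the box grow and recalling~\eqref{eq:gS}, we deduce that
\[\|g_S\|_1\le\big(2\exp(-3^{-d-1}m)\big)^{|S|}.\]
Every configuration of $Q_S$ has $\mu$-probability at least $m^{-L^d|S|}$, so $\|g_S\|_2\le m^{L^d|S|}\|g_S\|_1$. With $\theta=1/(L^d\log m)$ we get
\[\|g_S\|_1^{1-\theta}\|g_S\|_2^\theta\le\big(2e\exp(-3^{-d-1}m)\big)^{|S|}.\]
Since $\gamma\ge1/m$, the threshold $c_2(\theta\gamma/L)^d$ is at least a fixed negative power of $m$. Proposition~\ref{prop:stability} therefore applies when $T$ is large. It gives exponential convergence after time $t_*$ at rate $\theta\gamma/2\ge T^{-2d-1}$.\qed

\section{The glass transition}
\label{sec:glass}

We now prove Theorem~\ref{th:glass}, so $d=2$ and $\cU$ is critical. Asymptotic notation refers to $T\to\infty$. Since $\pi_t$ is translation invariant, the window in Definition~\ref{def:glass} may be centred anywhere.

\subsection{Upper bound}
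By \cite[Theorem~2(a)]{MMT19} for infinitely many stable directions, and \cite[Theorem~1]{HMT21} for finitely many, we have
\[\bbE_q(\tau_0)\le\exp\big(Cq^{-\nu}\log^4(1/q)\big)\]
for all small $q$. Take $q=C'((\log\log T)^4/\log T)^{1/\nu}$, with $C'$ so large that $\bbE_q(\tau_0)\le m^{1/8}/3$. Fix an integer $k$ and apply Proposition~\ref{prop:weak} with $t=m^{1/4}$. It shows that, for large $T$, the linear schedule stopped at density $kq$ satisfies~\eqref{eq:hyp} with $\delta=m^{-k/8}$. If $k$ is a large enough constant, the additive error in Proposition~\ref{prop:track} is at most $T^{-3}$. The system is then in equilibrium as long as $q(t)\ge kq$, so $\qg(T)\le kq$.

\subsection{Lower bound: finite number of stable directions}
We first give a short version of the covering argument of~\cite{AL88,BDMS23}. Let $\cT$ be the set of directions $u$ with $\alpha(u)\ge\alpha$. They are isolated stable directions, hence rational, and $\cT$ meets every open semicircle. Therefore
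\[P=\{x\in\bbR^2:\langle x,u\rangle\le1\text{ for all }u\in\cT\}\]
is a bounded polygon containing the unit disc. A \emph{droplet} of size $s$ is a translate of $sP$. When taking closures we identify it with its set of lattice points, which is closed. Two droplets of sizes $s$ and $s'$ at distance at most $K$ are contained in a droplet of size $s+s'+2K$.

By a lemma of~\cite{BDMS23}, reproved as \cite[Observation~5.16]{HMT20}, there is a constant $K_0$ such that $[\bbH_u\cup Z]\subset\bbH_u\cup Z^{K_0}$ whenever $u\in\cT$ and $|Z|<\alpha$. Intersecting translates of these half-planes, we get
\begin{equation}
\label{eq:crumb}
[D\cup Z]\subset D\cup Z^{K_0}\qquad\text{if $|Z|<\alpha$ and $D$ is a droplet or the empty set.}
\end{equation}
Let $K_1=2K_0+2R$. A \emph{nucleus} is a set of $\alpha$ sites with diameter at most $\alpha K_1$.

\begin{lem}
\label{lem:cover}
There is a constant $K_2$ with the following property. Let $A\subset\bbZ^2$ be finite with $0\in[A]$, and let $n_0\ge1$ be an integer. Write $E(y,n)$ for the statement that $A\cap B(y,K_2n)$ contains $n$ disjoint nuclei. Then $A$ meets $B(0,K_0)$, or $E(0,n)$ holds for some $1\le n<n_0$, or $E(y,n_0)$ holds for some $y\in A$.
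\end{lem}
\begin{proof}
Choose a maximal family of disjoint nuclei in $A$, and cover each by a droplet of constant size. As long as two droplets are within distance $K=(\alpha+2)K_1$, replace them by a single one as above. A droplet built from $n$ nuclei has diameter at most $K_2n/2$, for a suitable constant $K_2$.

Consider the sites of $A$ outside the final droplets, and join those at distance at most $K_1$. By maximality, each component $Z$ has fewer than $\alpha$ sites. It is thus within distance $K_1$ of at most one droplet $D_Z$, and we put $D_Z=\varnothing$ if there is none. Let $X$ be the union of the droplets and the sets $[D_Z\cup Z]$. A translate $x+U$ with $U\in\cU$ meets at most one droplet and at most one set $Z^{K_0}$, and if it meets one of each, then the droplet is $D_Z$. By~\eqref{eq:crumb}, if $x+U\subset X$, then $x+U$ lies in a single droplet or a single set $[D_Z\cup Z]$. So $X$ is closed, and $0\in X$.

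Consequently, either $A$ meets $B(0,K_0)$, or $0$ belongs to a droplet built from some number $n\ge1$ of nuclei. If $n<n_0$, then $E(0,n)$ holds. Otherwise some droplet appearing during the procedure is built from between $n_0$ and $2n_0$ nuclei, and $E(y,n_0)$ holds for any site $y$ of these nuclei.
\end{proof}

Regard $E(y,n)$ as an event concerning the set of empty sites. A union bound gives
\[\mu_q(E(y,n))\le\frac{(Cn^2q^\alpha)^n}{n!}\le(K_3nq^\alpha)^n\]
for a constant $K_3$. Let $q=c(\log T)^{-1/\alpha}$ and $n_0=\lfloor1/(eK_3q^\alpha)\rfloor$, with $c>0$ so small that $e^{-n_0}\le T^{-3}$. Then
\begin{equation}
\label{eq:rich}
\mu_q(E(y,n_0))\le T^{-3},\qquad\sum_{1\le n<n_0}\mu_q(E(0,n))\le K_3q^\alpha\sum_{n\ge1}ne^{1-n}=O(q^\alpha).
\end{equation}
Let $t$ be the time at which $q(t)=q$. Let $B=B(0,2vT)$, and let $A$ be the set of empty sites of $B$ at time $t$.

Suppose that the origin is empty at time $0$ and that $B$ is $vT$-quiet during $(0,t]$. This has probability $q_0-o(1)$, and we claim that it implies $0\in[A]$. Indeed, a site $x$ which is empty at some time is either empty at time $t$, or has a later legal ring before time $t$. At that ring some $x+U$ is empty, and we repeat the argument for each of its sites. Starting from the origin, this builds a tree whose branches are chains. By quietness the tree is finite and stays in $B$. Its leaves are in $A$, so by induction all its sites are in $[A]$.

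If the system were in equilibrium at time $t$, Lemma~\ref{lem:cover}, \eqref{eq:ineq} and~\eqref{eq:rich} would give
\[q_0-o(1)\le O(q)+O\big((n_0+|B|)T^{-3}\big)=o(1).\]
This is false for large $T$, so $\qg(T)\ge q$.

\subsection{Lower bound: infinite number of stable directions}
We use the bottleneck of Hartarsky, Mar\^ech\'e and Toninelli. In their terminology, $\cB(k)$ below is the event that there are at least $k$ up-arrows.

\begin{prop}[{\cite[Corollary~6.2 with its proof, and Lemma~6.8]{HMT20}}]
\label{prop:HMT}
Let $\cU$ be critical with infinitely many stable directions. For every small $q$ there exist $\ell=\Theta(q^{-\alpha})$, a set $V\subset\bbZ^2$ of diameter $O(e^\ell)$ containing $0$, and events $\cB(k)$ depending only on $V$, with the following properties. Set $n=\lfloor\ell\rfloor$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $1\le k\le n$, the event $\cB(k)$ is preserved by emptying sites, and $\mu_q(\cB(k))\le e^{-k\ell}$.
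\item Suppose that a legal path starts outside $\cB(1)$ with $B(0,q^{-\alpha})$ occupied, and ends with the origin empty. Then it visits $\cB(n)$.
\end{enumerate}
\end{prop}

Let $q=c(\log T)^{-1/(2\alpha)}$, with $c>0$ so small that $e^{-n\ell}\le T^{-3}$. The diameter of $V$ is then $T^{o(1)}$, so all the events below fit in the window of Definition~\ref{def:glass}. Define $t_1<t_2$ by $q(t_1)=q$ and $q(t_2)=q/2$. Suppose for a contradiction that the system is in equilibrium throughout $[t_1,t_2]$.

Let $D=B(0,10q^{-\alpha})$ and $D'=B(0,11q^{-\alpha})$, and write $\cB_y(k)$ for the translate of $\cB(k)$ by $y$. Let $F$ be the event that $D'$ is occupied and that $\cB_y(1)$ fails for all $y\in D$. By~(a) and Harris' inequality~\cite{Har60},
\[\mu_{q/2}(F)\ge(1-q/2)^{|D'|}\big(1-|D|e^{-\ell}\big)\ge\tfrac12(1-q/2)^{|D'|}.\]

Suppose that $F$ holds at time $t_2$ and that some $y\in D$ is empty at time $t_1$. Restrict the trajectory to the finite set $D'\cup(V+y)$, declare all other sites empty, and reverse time. This gives a legal path, so by~(b) the process visits $\cB_y(n)$ during $[t_1,t_2]$. It is then either in $\cB_y(n)$ at time $t_2$, or in $\cB_y(n)$ just before a ring in $V+y$. By~(a) and~\eqref{eq:ineq}, $\pi_t(\cB_y(n))\le3T^{-3}$ for all $t\in[t_1,t_2]$. The probability of such a visit is therefore at most
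\[\pi_{t_2}(\cB_y(n))+|V|\int_{t_1}^{t_2}\pi_t(\cB_y(n))\,\mathrm dt\le T^{-2+o(1)}.\]
Summing over $y\in D$, we get $\pi_{t_2}(F)\le\pi_{t_1}(D\text{ is occupied})+T^{-2+o(1)}$. Applying~\eqref{eq:ineq} at times $t_1$ and $t_2$ yields
\[\tfrac14(1-q/2)^{|D'|}\le2(1-q)^{|D|}+T^{-2+o(1)}.\]
The left side is $\exp(-O(q\log T))=T^{-o(1)}$. It is also much larger than $(1-q)^{|D|}$, because $|D'|/|D|\to1.21$ and $q|D|\to\infty$. This contradiction shows that $\qg(T)\ge q/2$, and completes the proof of Theorem~\ref{th:glass}.\qed

\section{Open problems}
\label{sec:open}

The main remaining question is whether Corollary~\ref{cor:main} holds for every update family when the change of density is instantaneous, as predicted in~\cite{CMST10}. Our results restrict what a counterexample could look like: the quench would have to be both large and fast.

In Theorem~\ref{th:glass}, it is natural to expect that the exact order of $\qg(T)$ is obtained by solving $\bbE_q(\tau_0)=T$ with the logarithmic corrections of~\cite{HM22,Har24}. Our proof gives the corresponding upper bound, and the lower bound would require adapting the finer bottlenecks of~\cite{HM22}. We have also made no attempt to optimise the exponent $a$.

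Finally, we say nothing about the state of the system below $\qg(T)$. In our proofs the loss of equilibrium is witnessed by rare structures, namely critical droplets or large occupied regions. It would be interesting to know whether the density of empty sites also freezes at order $\qg(T)$, or whether the droplets left over from higher temperatures allow it to keep decreasing.

\begin{thebibliography}{99}
\small

\bibitem{AL88} M.~Aizenman and J.~L. Lebowitz. Metastability effects in bootstrap percolation. \emph{J. Phys. A}, 21:3801--3813, 1988.

\bibitem{BDF18} S.~Bachmann, W.~De Roeck and M.~Fraas. The adiabatic theorem and linear response theory for extended quantum systems. \emph{Comm. Math. Phys.}, 361, 2018.

\bibitem{BBMS} P.~Balister, B.~Bollob\'as, R.~Morris and P.~Smith. The critical length for growing a droplet. arXiv:2203.13808.

\bibitem{BCMRT13} O.~Blondel, N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli. Fredrickson--Andersen one spin facilitated model out of equilibrium. \emph{Markov Process. Related Fields}, 19, 2013.

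\bibitem{BDMS23} B.~Bollob\'as, H.~Duminil-Copin, R.~Morris and P.~Smith. Universality for two-dimensional critical cellular automata. \emph{Proc. Lond. Math. Soc.}, 126, 2023.

\bibitem{BSU15} B.~Bollob\'as, P.~Smith and A.~Uzzell. Monotone cellular automata in a random environment. \emph{Combin. Probab. Comput.}, 24:687--722, 2015.

\bibitem{CMRT08} N.~Cancrini, F.~Martinelli, C.~Roberto and C.~Toninelli. Kinetically constrained spin models. \emph{Probab. Theory Related Fields}, 140:459--504, 2008.

\bibitem{CMST10} N.~Cancrini, F.~Martinelli, R.~Schonmann and C.~Toninelli. Facilitated oriented spin models: some non equilibrium results. \emph{J. Stat. Phys.}, 138:1109--1123, 2010.

\bibitem{Chl26} P.~Chleboun. Linear time mixing and pre-cutoff for oriented kinetically constrained models. arXiv:2609.30585.

\bibitem{ES81} B.~Efron and C.~Stein. The jackknife estimate of variance. \emph{Ann. Statist.}, 9:586--596, 1981.

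\bibitem{FA84} G.~H. Fredrickson and H.~C. Andersen. Kinetic Ising model of the glass transition. \emph{Phys. Rev. Lett.}, 53:1244--1247, 1984.

\bibitem{Haj88} B.~Hajek. Cooling schedules for optimal annealing. \emph{Math. Oper. Res.}, 13:311--329, 1988.

\bibitem{Har60} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.}, 56:13--20, 1960.

\bibitem{Har21} I.~Hartarsky. $\cU$-bootstrap percolation: critical probability, exponential decay and applications. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 57, 2021.

\bibitem{Har24} I.~Hartarsky. Refined universality for critical KCM: upper bounds. \emph{Comm. Math. Phys.}, 405, 2024. arXiv:2104.02329.

\bibitem{HM22} I.~Hartarsky and L.~Mar\^ech\'e. Refined universality for critical KCM: lower bounds. \emph{Combin. Probab. Comput.}, 31, 2022. arXiv:2011.06952.

\bibitem{HMT20} I.~Hartarsky, L.~Mar\^ech\'e and C.~Toninelli. Universality for critical KCM: infinite number of stable directions. \emph{Probab. Theory Related Fields}, 178, 2020. Statement numbers refer to arXiv:1904.09145.

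\bibitem{HMT21} I.~Hartarsky, F.~Martinelli and C.~Toninelli. Universality for critical KCM: finite number of stable directions. \emph{Ann. Probab.}, 49, 2021. arXiv:1910.06782.

\bibitem{HMT23} I.~Hartarsky, F.~Martinelli and C.~Toninelli. Sharp threshold for the FA-2f kinetically constrained model. \emph{Probab. Theory Related Fields}, 185, 2023. arXiv:2012.02557.

\bibitem{HTbook} I.~Hartarsky and C.~Toninelli. \emph{Kinetically constrained models}. SpringerBriefs in Mathematical Physics 53. arXiv:2412.13634.

\bibitem{HT24} I.~Hartarsky and F.~Toninelli. Kinetically constrained models out of equilibrium. \emph{Probab. Math. Phys.}, 5, 2024. arXiv:2212.08437.

\bibitem{HS88} R.~Holley and D.~Stroock. Simulated annealing via Sobolev inequalities. \emph{Comm. Math. Phys.}, 115:553--569, 1988.

\bibitem{KGC13} A.~S. Keys, J.~P. Garrahan and D.~Chandler. Calorimetric glass transition explained by hierarchical dynamic facilitation. \emph{Proc. Natl. Acad. Sci. USA}, 110, 2013.

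\bibitem{Lig05} T.~M. Liggett. \emph{Interacting particle systems}. Springer, Berlin, 2005.

\bibitem{Mar19} L.~Mar\^ech\'e. Exponential convergence to equilibrium for the $d$-dimensional East model. arXiv:1905.00765.

\bibitem{Mar20} L.~Mar\^ech\'e. Exponential convergence to equilibrium in supercritical kinetically constrained models at high temperature. arXiv:1907.05844.

\bibitem{MMT19} F.~Martinelli, R.~Morris and C.~Toninelli. Universality results for kinetically constrained spin models in two dimensions. \emph{Comm. Math. Phys.}, 369:761--809, 2019.

\bibitem{MST25} F.~Martinelli, A.~Shapira and C.~Toninelli. Long time behaviour of one facilitated kinetically constrained models: results and open problems. arXiv:2510.20461.

\bibitem{RS03} F.~Ritort and P.~Sollich. Glassy dynamics of kinetically constrained models. \emph{Adv. Phys.}, 52:219--342, 2003.

\bibitem{RW01} M.~R\"ockner and F.-Y. Wang. Weak Poincar\'e inequalities and $L^2$-convergence rates of Markov semigroups. \emph{J. Funct. Anal.}, 185:564--603, 2001.

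\end{thebibliography}
\end{document}
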